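\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Coprime commutators and the rank of the pronilpotent residual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the coprime commutators of a profinite group $G$ are covered by fewer than $2^{\aleph_0}$ cosets of subgroups of finite rank. We prove that the pronilpotent residual $\gamma_\infty(G)$ has finite rank. If the subgroups have rank at most $r$, then $\gamma_\infty(G)$ has an open subgroup of rank less than $\frac{54}{17}r$, and the constant $\frac{54}{17}$ is best possible. For $r=1$ the residual is finite-by-procyclic. This extends a theorem of Acciarri and Shumyatsky on countable coverings by procyclic subgroups.
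\end{abstract}

\maketitle

\section{Introduction}

A \emph{coprime commutator} of a profinite group $G$ is a commutator $[x,y]$ of two elements whose orders are coprime. These commutators generate the pronilpotent residual $\gamma_\infty(G)$, so one expects $\gamma_\infty(G)$ to be small when they form a small set.

Detomi, Morigi and Shumyatsky \cite{DMS21} proved that $\gamma_\infty(G)$ is finite if there are fewer than $2^{\aleph_0}$ coprime commutators. The work closest to ours is that of Acciarri and Shumyatsky \cite{AS25}, who showed that $\gamma_\infty(G)$ is finite-by-procyclic if the coprime commutators are covered by countably many procyclic subgroups. For values of multilinear commutator words, countable coverings by subgroups of finite rank and by cosets were studied in \cite{DMS15,DMS18}. Those results do not apply here, since coprime commutators are not defined by a word. Related rank bounds for finite groups can be found in \cite{AGKS}.

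We weaken the hypothesis of \cite{AS25} in three ways: the covering may be uncountable, its members may be cosets, and the subgroups may have any finite rank. The \emph{rank} $\rk G$ is the least $r$ such that every closed subgroup of $G$ is topologically $r$-generated.

\begin{theorem}\label{A}
The coprime commutators of a profinite group $G$ are covered by fewer than $2^{\aleph_0}$ cosets of subgroups of finite rank if and only if $\gamma_\infty(G)$ has finite rank.
\end{theorem}

When the ranks are bounded we obtain sharp estimates. Let $\nu(r)$ be the number of ones in the binary expansion of $r$. The dimension of a pro-$p$ group of finite rank is its dimension as a $p$-adic analytic group.

\begin{theorem}\label{B}
Let $r\geq1$, and suppose that the coprime commutators of a profinite group $G$ are covered by fewer than $2^{\aleph_0}$ cosets of subgroups of rank at most $r$. Then $\gamma_\infty(G)$ has an open subgroup of rank less than $\frac{54}{17}r$. Moreover, the Sylow $p$-subgroups of $\gamma_\infty(G)$ have
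\begin{enumerate}
\item[(i)] rank at most $2r-\nu(r)$, for all but finitely many primes $p$;
\item[(ii)] dimension less than $\frac{54}{17}r$, for every prime $p$.
\end{enumerate}
\end{theorem}

The cardinal $2^{\aleph_0}$ itself cannot be allowed, as $C_3^{\mathbb N}$ extended by inversion shows. The two numerical bounds are optimal even for coverings by finitely many subgroups.

For (i), write $r=\sum_{j\in J}2^j$ and let $A=\prod_{j\in J}A_j$, where $A_j$ is elementary abelian of order $2^{j+1}$. For every nontrivial character of every $A_j$ take a copy of $\prod_{p\ne2}C_p$ on which $A$ acts through that character. Let $V$ be the product of these $2r-\nu(r)$ copies. The coprime commutators of $V\rtimes A$ lie in the subgroups $[V,a]$, $a\in A$, which have rank at most $r$, and $\gamma_\infty(V\rtimes A)=V$. So (i) is attained for every $r$.

The constant $\frac{54}{17}$ comes from a reflection group of order $54$. Let $\omega$ be a primitive cube root of unity and $M=\Z_3[\omega]^3\cong\Z_3^6$. Let $E$ be generated by the permutation matrices and $\operatorname{diag}(\omega,\omega^{-1},1)$. Then $E=E_3\rtimes\langle t\rangle$, where $E_3$ is extraspecial of order $27$ and exponent $3$, and $t$ is a transposition. The involution $t$ inverts exactly one element in each coset of $Z(E_3)$, and $[M,t]$ has rank $2$. Let $N$ be the free group of class $2$ and exponent $3$ on $k$ generators, and let $\tau$ be the automorphism inverting the generators. The homomorphisms $f:N\langle\tau\rangle\to E$ with $f(\tau)=t$ correspond to the $9^k$ linear maps $\F_3^k\to E_3/Z(E_3)$. A proportion $1-o(1)$ of them are surjective as $k\to\infty$. A given element of $N$ has noncentral image in $E_3$ under at most $\frac89 9^k$ of them.

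Put $B=(\prod_\chi N_\chi)\rtimes C_2^k$, where $\chi$ runs over the nontrivial characters of $C_2^k$, and $N_\chi$ is a copy of $N$ on which $C_2^k$ acts as $\langle\tau\rangle$ through $\chi$. Each pair $(\chi,f)$ with $f$ surjective makes $M$ a $B$-module. Let $V$ be the direct sum of these modules and $G=V\rtimes B$. Since $\gamma_\infty(G)$ contains $[V,y]$ for every involution $y$, it has dimension $6(2^k-1)9^k(1-o(1))$. Every nontrivial coprime commutator lies in one of the subgroups $([V,y]+[V,y^x])\langle y^xy\rangle$, where $y\in B$ is an involution and $x\in O_3(B)$. Their ranks are at most $1+2^{k-1}9^k(2+2\cdot\frac89)$. The ratio of the two numbers tends to $\frac{54}{17}$, so no smaller constant works in Theorem~\ref{B}. We do not determine the largest possible dimension for each individual $r\geq2$.

For $r=1$ we obtain the following strengthening of the main theorem of \cite{AS25}.

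\begin{corollary}\label{C}
If the coprime commutators of a profinite group $G$ are covered by fewer than $2^{\aleph_0}$ cosets of procyclic subgroups, then $\gamma_\infty(G)$ is finite-by-procyclic.
\end{corollary}

Baire's theorem, on which \cite{AS25} relies, is not available for uncountable coverings. We use Mycielski's construction of independent sets \cite{Myc} instead; similar tree arguments occur in \cite{DKS,DMS21}. The bound in (i) is the group-theoretic form of the Griesmer-type bound for binary anticodes. The proofs depend on the classification of finite simple groups.

\section{Preliminaries}

Subgroups of profinite groups are closed and homomorphisms are continuous. Chief factors are those of finite quotients, and $d(G)$ is the minimal number of generators. We write $O^p(G)$ for the subgroup generated by the $p'$-elements. We refer to \cite{RZ} for Sylow and Hall theory and to \cite{DDMS} for groups of finite rank. Standard properties of coprime action are used without comment. So are the following two facts.

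If events in a probability space have probabilities bounded away from $0$, then some point lies in infinitely many of them (Fatou's lemma). If a virtually pro-$p$ group $G=O^p(G)$ is central-by-finite, then it is finite: $G'$ is finite by Schur's theorem, and $G/G'$ is both pro-$p'$ and virtually pro-$p$.

\begin{lemma}\label{baire}
Let $Y$ be a nonempty profinite space and $\phi:Y\to G$ a continuous map to a profinite group. Suppose that $\phi(Y)$ is covered by fewer than $2^{\aleph_0}$ cosets of subgroups of finite rank.
\begin{enumerate}
\item[(i)] There is $n\geq1$ such that for every $m$ there are nonempty open sets $U_0,\dots,U_m$ for which
$$D(y_0,\dots,y_m)=\langle\phi(y_0)^{-1}\phi(y_i)\mid 1\leq i\leq m\rangle$$
has rank at most $n$ whenever $y_i\in U_i$ for all $i$.
\item[(ii)] If $\phi(Y)$ lies in a virtually pro-$p$ subgroup, then for some $n$ a nonempty open set is mapped into one coset of a subgroup of rank at most $n$.
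\end{enumerate}
If the subgroups in the covering have rank at most $r$, we can take $n=r$.
\end{lemma}

\begin{proof}
Let $R_j\subseteq Y^{m_j}$, $j\in\mathbb N$, be closed sets with empty interior. By successive shrinking, choose nonempty clopen sets $U_w$, indexed by finite binary words, with the following properties: $U_{w0},U_{w1}\subseteq U_w$, and $U_{w_1}\times\dots\times U_{w_{m_j}}$ misses $R_j$ whenever the $w_i$ are distinct words of the same length $k\geq j$. Pick a point in the intersection along each branch. This gives a family of $2^{\aleph_0}$ points such that no tuple with distinct indices lies in any $R_j$. Infinitely many members $y_0,y_1,\dots$ of the family are mapped into one coset $gH$ of the covering.

The condition $\rk D(y_0,\dots,y_m)\leq n$ defines a closed set. If (i) fails, then for each $n$ this set has empty interior for some $m$. Taking these sets as the $R_j$, we get a contradiction for $n=\rk H$.

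For (ii), consider the closed sets of tuples $(y_0,\dots,y_{m+1})$ such that $D(y_0,\dots,y_m)$ has rank at most $n$ and contains $\phi(y_0)^{-1}\phi(y_{m+1})$. If one has nonempty interior, fix $y_0,\dots,y_m$ and vary $y_{m+1}$. Otherwise take them as the $R_j$. The elements $\phi(y_0)^{-1}\phi(y_i)$, $i\geq1$, then generate a virtually pro-$p$ subgroup of $H$. Its Frattini subgroup is open, so finitely many of these elements generate it, a contradiction.

If all ranks are at most $r$, use only the sets with $n=r$.
\end{proof}

\begin{lemma}\label{trans}
Given $n$ and $k$, there is $m$ with the following property. Let $\Gamma$ be a finite group with a normal Sylow $p$-subgroup $P$, where $\Gamma=P$ or $\rk P\leq k$. Let $X_1,\dots,X_m$ be nonempty sets, each lying in a coset of $P$. If all the subgroups $\langle x_1,\dots,x_m\rangle$ with $x_i\in X_i$ have rank at most $n$, then one of them contains some $X_s$.
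\end{lemma}

\begin{proof}
These subgroups have the same image in $\Gamma/P$. Choose $D=\langle x_1,\dots,x_m\rangle$ of maximal order, and put $R=D\cap P$, $V=R/\Phi(R)$ and $Q=N_P(R)/R$. The group $D/\Phi(R)\cong V\rtimes(D/R)$ acts affinely on $V$, hence linearly on $E_1=V\oplus\F_p$.

If $\Gamma=P$, put $E_2=0$. Otherwise $Q$ has a characteristic powerful subgroup $Q_1$ with $\log_p|Q:Q_1|$ bounded in terms of $k$, and each $Q_1^{p^i}/Q_1^{p^{i+1}}$ is an image of $Q_1/Q_1^p$ \cite[Chapter 2]{DDMS}. Hence the direct sum $E_2$ of the pairwise nonisomorphic $D$-composition factors of $Q$ has dimension bounded in terms of $k$.

If $m>(\dim E_1+\dim E_2)^2$, then some $x_s$ acts on $E_1\oplus E_2$ as a linear combination of the other $x_i$. The action on $E_1/V$ shows that the coefficients add up to $1$. So $D_0=\langle x_i\mid i\ne s\rangle$ has the same invariant subspaces and fixed vectors as $D$.

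Let $W$ be the image of $D_0\cap R$ in $V$. Then $D_0$ acts on the affine space $V/W$ as a $p'$-group, and so stabilizes a subspace $W+\langle(v,1)\rangle$ of $E_1$. Therefore so does $D$, which contains all translations. Thus $W=V$ and $R\leq D_0$. Comparing fixed points on composition factors also gives $C_Q(D_0)=C_Q(D)$.

Let $x\in X_s$ and $D_1=\langle D_0,x\rangle$. By maximality $D_1\cap P=R$. Hence $D/R$ and $D_1/R$ are complements to $Q$ in $Q(D/R)$, and $D_1/R=(D/R)^u$ for some $u\in Q$. For $g\in D_0/R$, the elements $g$ and $g^u$ of $D_1/R$ are congruent modulo $Q$, so they are equal. Thus $u\in C_Q(D_0)=C_Q(D)$ and $D_1=D$.
\end{proof}

The \emph{children} of a tuple $(b_1,\dots,b_j)$ of group elements are the tuples $(b_1b_j^{\epsilon_1},\dots,b_{j-1}b_j^{\epsilon_{j-1}})$ with $\epsilon\in\{0,1\}^{j-1}$. Its \emph{descendants} are the tuple itself, its children, their children, and so on. Call a pair $(g,h)$ \emph{separated} on a module $V$ if
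$$v\in C_V(g),\quad v'\in C_V(gh),\quad v+v'\in C_V(h)\quad\Longrightarrow\quad v,v'\in C_V(h).$$
Call a tuple \emph{separated} if $(b_i,b_j)$ is separated for each descendant $(b_1,\dots,b_j)$ and each $i<j$.

\begin{lemma}\label{gries}
Let a pro-$p'$ group $A=\langle a_1,\dots,a_k\rangle$ act on a finitely generated pro-$p$ group $P=[P,A]$, and put $V=P/\Phi(P)$. Suppose that $(a_1,\dots,a_k)$ is separated on the dual $V^*$, and that $\rk[P,b_j]\leq r$ for each descendant $(b_1,\dots,b_j)$. Then $\rk P\leq\sum_{j\geq0}\lfloor r/2^j\rfloor=2r-\nu(r)$.
\end{lemma}

\begin{proof}
Fix a descendant $(b_1,\dots,b_j)$ and put $b=b_j$. Let $B$ be the subgroup it generates and $B_\epsilon$ the subgroups generated by its children. Put $M=[P,B]$ and $M_\epsilon=[P,B_\epsilon]$; these are normal in $P$. We claim that the map
\begin{equation}\label{onto}
[P,b]\longrightarrow\prod_\epsilon M/M_\epsilon
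\end{equation}
is surjective. Its image is $P$-invariant, so we may check this modulo $M^p[M,P]$. In $\bar P=P/M^p[M,P]$ we have $\bar P=\bar M\times C_{\bar P}(B)$, so $\bar M$ is naturally isomorphic to $[V,B]$. We therefore need $[V,b]\to\bigoplus_\epsilon[V,B]/[V,B_\epsilon]$ to be surjective.

Dually, we must show that if $v_\epsilon\in C_{V^*}(B_\epsilon)$ and $b$ fixes $\sum v_\epsilon$, then $B$ fixes every $v_\epsilon$. Split the sum into two according to the value of $\epsilon_1$. As $(b_1,b)$ is separated, $b$ fixes both parts. Continuing with $\epsilon_2,\dots,\epsilon_{j-1}$, we find that $v_\epsilon$ is fixed by $\langle B_\epsilon,b\rangle=B$. This proves the claim.

The rank of a direct product of pro-$p$ groups is at least the sum of their ranks. So \eqref{onto} gives $\rk(M/M_\epsilon)\leq\lfloor r/2^{j-1}\rfloor$ for some $\epsilon$. Start with $j=k$ and pass repeatedly to such a child.
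\end{proof}

\begin{lemma}\label{ultra}
Let $\Gamma$ be an abstract $k$-generator group and $\pi$ an infinite set of primes. Let $V_p$, $p\in\pi$, be completely reducible $\F_p\Gamma$-modules of bounded dimension with $C_{V_p}(\Gamma)=0$. Then there is a $k$-tuple in $\Gamma$ which, for infinitely many $p$, is separated on $V_p$ and has no nonzero common fixed vector.
\end{lemma}

\begin{proof}
Every pair $(g,h)$ of unitary operators is separated. Indeed, for $v,v'$ as in the definition, $v'(g-1)=v'(h^{-1}-1)=-v(h^{-1}-1)$. This vector is orthogonal to $v$, because $vg=v$. Hence $\langle vh^{-1},v\rangle=\|v\|^2$ and $vh=v$.

A nonprincipal ultraproduct of the fields $\F_p$ embeds in $\mathbb C$. By \L o\'s's theorem, the ultraproduct of the $V_p$ yields a completely reducible finite-dimensional $\mathbb C\Gamma$-module without nonzero fixed vectors. The Zariski closure $\mathbf G$ of the image of $\Gamma$ is reductive, so it has a Zariski dense compact subgroup. The separated pairs thus form a dense constructible subset of $\mathbf G^2$, which contains a dense open set.

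Each map $\mathbf G^k\to\mathbf G^2$ giving a pair $(b_i,b_j)$ of a descendant is an automorphism of the variety followed by a coordinate projection. So the separated $k$-tuples contain a dense open set. The $k$-tuples without a nonzero common fixed vector form a nonempty open set. The image of $\Gamma^k$ meets the intersection of these two sets, and we apply \L o\'s's theorem again.
\end{proof}

Part (i) of the next lemma is a case of \cite[Theorem 1.1]{GM}.

\begin{lemma}\label{avg}
Let a finite group $A$ act on a finite-dimensional space $V$ over a field whose characteristic does not divide $|A|$. Let $\alpha\dim V$ be the average of $\dim C_V(a)$ over $a\in A$.
\begin{enumerate}
\item[(i)] If $C_V(A)=0$, then $\alpha\leq\frac12$. If in addition $|A|$ is odd, then $\alpha\leq\frac13$.
\item[(ii)] If $C_V(O_q(A))=0$ for a prime $q\geq5$, then $\alpha\leq\frac7{20}$.
\end{enumerate}
\end{lemma}

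\begin{proof}
For (ii), assume that the field is algebraically closed and that $V$ is faithful and irreducible. Let $N$ be a minimal normal $q$-subgroup, and let $V=\bigoplus V_\lambda$ be the decomposition into $N$-eigenspaces. An $\langle a\rangle$-orbit of $\lambda$ of length $\ell$ contributes to $\dim C_V(a)$ the dimension of the fixed space of $a^\ell$ on $V_\lambda$. Share this contribution equally among the members of the orbit, and average over the coset $aN$. The share of $\lambda$, divided by $\dim V_\lambda$, is at most $\frac1q$ if $\lambda^a=\lambda$, at most $\frac12$ if $\lambda^a=\lambda^{-1}$, and at most $\frac13$ otherwise. Here we use that, if $\ell=2$ and $\lambda^a\neq\lambda^{-1}$, then $(an)^2$ acts on $V_\lambda$ as $a^2$ times the value at $n$ of a nontrivial character of $N$. The second case occurs for no more elements $a$ than the first. So $\alpha\leq\max\{\frac13,\frac12(\frac1q+\frac12)\}\leq\frac7{20}$.
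\end{proof}

In a central extension by a $p$-group, we identify a $p'$-subgroup of the quotient with its unique $p'$-lift.

\begin{lemma}\label{simple}
Let $S$ be a nonabelian finite simple group and $p$ a prime. There is a $p'$-subgroup $B$ of order at least $3$, whose conjugacy class is $\operatorname{Aut}(S)$-invariant, such that one of the following holds for all nontrivial irreducible complex modules $V$ of perfect central extensions of $S$ by $p$-groups:
\begin{enumerate}
\item[(a)] $\dim C_V(B)\leq\frac13\dim V$;
\item[(b)] $\dim C_V(B)\leq\frac12\dim V$, and $B$ is a $q$-group with $q\geq5$ or $p=2$.
\end{enumerate}
For $S=A_5$ we can take $B$ to be $C_5$ or $A_4$.
\end{lemma}

\begin{proof}
Put $d=\dim V$. If two conjugates of $B$ generate $S$, their fixed spaces meet trivially, so $\dim C_V(B)\leq d/2$.

By King \cite{King}, $S$ is generated by an involution and an element of prime order $q$. Then $q$ is odd and two Sylow $q$-subgroups generate $S$; for $A_5$ take $q=5$. This settles $p=2$, so let $p$ be odd.

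An alternating or sporadic group is generated by two Sylow $q$-subgroups for every prime $q$ dividing its order \cite[Theorems 6.1 and 7.1]{BG}. This gives (b) unless $p=5$ and $S$ is $A_5$ or $A_6$. In these two cases (a) holds with $B=A_4$ and $B=C_3^2$, respectively.

Let $S=L_2(t)$ with $t\geq7$ and $t\ne9$. If $p\nmid t$, let $B$ be a Sylow subgroup of order $t$. Otherwise let $B$ be cyclic of order $(t+1)/2$. The character table gives $\dim C_V(B)\leq2$, and $\dim C_V(B)\leq1$ if $d<t-1$. So (a) holds.

Now let $S$ be any other group of Lie type over $\F_t$, except the Tits group. We regard $U_4(2)$ as $PSp_4(3)$.

Suppose first that $p$ divides neither the order of a Borel subgroup $B$ nor that of the Schur multiplier. This includes all untwisted groups over $\F_2$. We prove (a) by the determinant argument in Springer's theorem \cite[Theorem 9.2.2]{GP}. Give $V$ an invariant inner product, and assume that $M=C_V(B)$ has dimension $m>0$. For $w$ in the Weyl group, let $\tau_w$ be the operator on $M$ given by a representative of $w$ followed by orthogonal projection onto $M$. These operators make $M$ an irreducible module for the Hecke algebra \cite[\S8.4]{GP}.

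For a simple reflection $s$, the operator $\tau_s$ is self-adjoint, with eigenvalues among $1$ and $-1/q_s$. Here $q_s\geq2$, and $q_s>2$ in rank one. Let $m_s$ be the multiplicity of $-1/q_s$. Since $C_V(S)=0$, we have $\sum_sm_s\geq m$. For the longest element $w_0$, the operator $\tau_{w_0}$ is self-adjoint and has central square, say $\tau_{w_0}^2=\gamma^2$ with $\gamma\geq0$. It is the product of the $\tau_s$ along any reduced word for $w_0$. Such a word contains every $s$, and in rank at least two it can be chosen to contain a prescribed $s$ twice. Taking determinants gives $\gamma^m<2^{-m}$, so $\gamma<\frac12$.

There are three pairwise opposite Borel subgroups. Vectors $v_1,v_2,v_3$ fixed by them satisfy $\|v_1+v_2+v_3\|^2\geq(1-2\gamma)\sum\|v_i\|^2$. So the three fixed spaces are independent, and $3m\leq d$.

In the remaining cases, let $q$ be a primitive prime divisor of $t^e-1$, with $e$ as in the table below. It exists by Zsigmondy's theorem, and $q\geq5$. The Sylow $q$-subgroups are cyclic, and $q$ does not divide the order of a Borel subgroup. Hence $q\ne p$. Let $B$ be a Sylow $q$-subgroup, let $g\in B$ have order $q$, and put $c=|C_S(g)|$. This centralizer is a maximal torus, whose order gives the third column. The last column follows from the Landazuri--Seitz bounds \cite[Table 5.3.A]{KL}, apart from the small groups treated below. In the last row $n$ is the subscript in the name of the group.
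$$\begin{array}{c|c|c|c}
S&e&c\leq&d\geq\\ \hline
L_n,\ n\geq3&n&\frac{t^n-1}{t-1}&t^{n-1}-1\\[2pt]
U_n,\ n\text{ odd}&2n&\frac{t^n+1}{t+1}&\frac{t^n-t}{t+1}\\[2pt]
U_n,\ n\text{ even}&2n-2&t^{n-1}+1&\frac{t^n-1}{t+1}\\[2pt]
PSp_{2n},\ \Omega_{2n+1},\ P\Omega^-_{2n}&2n&\frac{t^n+1}{(2,t-1)}&\frac{t^n-1}{(2,t-1)}\\[2pt]
P\Omega^+_{2n}&2n-2&2t^n&t^n\\
{}^2B_2&4&2t&(t-1)\sqrt{t/2}\\
G_2,\ {}^2G_2&6&t^2-t+1&t^2-t\\
{}^3D_4,F_4,{}^2F_4,E_6;\ {}^2E_6,E_7;\ E_8&12;\,18;\,30&2t^n&t^n
\end{array}$$
By orthogonality, the character of $V$ has absolute value at most $\sqrt c$ on the nontrivial powers of $g$. Hence
\begin{equation}\label{char}
\dim C_V(B)\leq\big\lfloor(d+(q-1)\sqrt c)/q\big\rfloor .
\end{equation}
This is at most $d/2$ if $64c\leq9d^2$. The table gives that inequality except for the groups
$$L_3(3),\ L_3(4),\ U_3(3),\ U_4(3),\ PSp_4(3),\ G_2(3),\ {}^2B_2(8).$$
For these, \cite{Atlas} gives the following values of $q$, $c$ and the least $d$ for covers with centre of odd order:
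$$(13,13,12),\ (7,7,15),\ (7,7,6),\ (7,7,15),\ (5,5,5),\ (7,7,14),\ (13,13,14).$$
In each case \eqref{char} yields (b). For the Tits group use \eqref{char} with $(13,13,26)$ or $(5,50,26)$, whichever has $q\neq p$.
\end{proof}

For the rest of this section, $G=O^p(G)$ is a virtually pro-$p$ group and $P$ is an open normal pro-$p$ subgroup. Fix a series $P=N_0<\dots<N_l=G$ whose factors $F_i=N_i/N_{i-1}$ are chief factors. Put $B_i=1$ if $F_i$ is a $p$-group, and $B_i=F_i$ if $F_i$ is an abelian $p'$-group. If $F_i=S^k$ is nonabelian, put $B_i=B^k$, with $B$ from Lemma~\ref{simple}.

There is a finite $p'$-subgroup $A\leq G$ whose image in each $G/N_{i-1}$ contains $B_i$ as a normal subgroup. We construct it from the top, as in \cite[\S4]{BG}. By the Frattini argument, the normalizer of $B_i$ in $G/N_{i-1}$ maps onto $G/N_i$. Lift the $p'$-subgroup already constructed to a $p'$-subgroup of this normalizer, and multiply by $B_i$. At the end, lift from $G/P$ to $G$.

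Let $y$ be a uniformly random element of $A$. Independently, let $x$ be a Haar random element of a fixed Sylow $p$-subgroup of $G$. For a finite $G$-set $\Omega$, let $G^\Omega$ be the induced permutation group and $\mu(\Omega)$ the expected proportion of points moved by $y$.

\begin{lemma}\label{perm}
Let $\Omega$ be a finite transitive $G$-set with $|\Omega|>1$.
\begin{enumerate}
\item[(i)] If $O_p(G^\Omega)=1$, then $\mu(\Omega)\geq\frac37$.
\item[(ii)] No proper normal subgroup of $G$ contains $A$.
\item[(iii)] If $G^\Omega$ is primitive, then $\mu(\Omega)\geq\frac13$.
\item[(iv)] If $W$ is a nontrivial irreducible $\F_pG$-module, then $|A:C_A(W)|\geq3$, unless $|W|=p$ and $|G:C_G(W)|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We must show that $A$ has at most $\frac47|\Omega|$ orbits. The first $N_i$ acting nontrivially induces the group $F_i$, which is not a $p$-group and has no fixed points. If $F_i$ is abelian, we are done. Otherwise $\Omega$ is a disjoint union of nontrivial orbits of simple factors $S$ of $F_i$, each $F_i$-orbit being split by a single factor. On such an orbit, of size $n\geq5$, the subgroup $B$ has at most $\lfloor(n+1)/2\rfloor$ orbits by Lemma~\ref{simple}. For $n=5$ it has at most two. These numbers are at most $\frac47n$.

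(ii) Apply (i) to the regular action of a simple quotient, which cannot have order $p$.

(iii) By (i) we may assume that $G^\Omega$ is affine of $p$-power degree. A nontrivial $p'$-element of an affine group moves at least $\frac23$ of the points. By (ii), $y$ acts nontrivially with probability at least $\frac12$.

(iv) The first $N_i$ acting nontrivially on $W$ induces $F_i$, which is not a $p$-group. If $|A:C_A(W)|\leq2$, then $|F_i|=2$ and $F_i$ is the image of $A$. By (ii) it is then the image of $G$.
\end{proof}

Modules in the next two statements are continuous and finite-dimensional over $\overline{\mathbb Q}_p$. For $g\in G$, let $V(g)$ be the $P$-submodule of $V$ generated by $[V,g]$. Let $\delta(V)$ be the expected value of $\dim(V(y)+V(y^x))$.

\begin{lemma}\label{irr}
If $V$ is a nontrivial irreducible $G$-module, then $\delta(V)\geq\frac{17}{54}\dim V$.
\end{lemma}

\begin{proof}
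Suppose first that $P$ does not act by scalars. Let $V_1$ be a homogeneous $P$-component. Let $T$ consist of the elements $g$ that stabilize $V_1$ and for which $[P,g]$ is trivial on $V_1$. By Schur's lemma $T$ is a proper subgroup. As $y$ acts trivially on $V/V(y)$, we have $V_1g\subseteq V(y)$ unless $y\in T^g$. Lemma~\ref{perm}(iii), applied to the cosets of a maximal open subgroup containing $T$, gives $\delta(V)\geq\frac13\dim V$.

Now let $P$ act by scalars, so that $V(g)=[V,g]$. Since $G/G'$ is finite, the determinant has finite order, and so the image $\bar G$ of $G$ is finite. We may regard $V$ as a unitary complex module. Then
$$\dim(V(y)+V(y^x))=\dim V-\dim C_V(\langle y,y^x\rangle).$$

\emph{Case 1: $O_p(\bar G)$ consists of scalars.} Take the first $N_i$ whose image $\bar N_i$ is not a $p$-group. Then $\bar N_i$ is a central extension of $F_i$ by a $p$-group, and the $p'$-lift of $B_i$ is normal in the image of $A$. If $F_i$ is abelian, this lift is normal in $\bar G$. So $C_V(A)=0$ and $\delta(V)\geq\frac12\dim V$ by Lemma~\ref{avg}(i).

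Otherwise each irreducible $\bar N_i$-constituent of $V$ is a sum of nontrivial irreducible modules for some quasisimple component of $\bar N_i$. So $\dim[V,B_i]$ is at least $\frac23\dim V$ or $\frac12\dim V$, according as (a) or (b) of Lemma~\ref{simple} holds. Apply Lemma~\ref{avg} to the $A$-module $[V,B_i]$. We find that $\delta(V)/\dim V$ is at least $\frac23\cdot\frac12$ in case (a), at least $\frac12\cdot\frac23$ in case (b) with $p=2$, and at least $\frac12\cdot\frac{13}{20}$ in case (b) with $q\geq5$. All three numbers exceed $\frac{17}{54}$.

In the remaining cases, choose a minimal nonscalar normal $p$-subgroup $N$ of $\bar G$. Let $Z$ be its subgroup of scalars and put $W=N/Z$. This is a chief factor. It is noncentral, since otherwise all $p'$-elements would centralize $N$.

Let $\mathcal E$ be the operation of averaging an operator over conjugation by $N$, and let $e$ be the orthogonal projection onto $C_V(y)$. We have $\dim C_V(\langle y,y^x\rangle)\leq\tr(ee^x)$. Replacing $x$ by $xn$, with $n\in N$ uniformly random, does not change its distribution in $\bar G$. The average of $\tr(ee^{xn})$ over $n$ is $\tr(\mathcal E(e)\mathcal E(e)^x)$. So for fixed $y$ the Cauchy--Schwarz inequality gives
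\begin{equation}\label{trace}
\mathbb E_x\dim C_V(\langle y,y^x\rangle)\leq\tr(\mathcal E(e)^2).
\end{equation}

\emph{Case 2: $N$ is nonabelian.} Then $Z=Z(N)$, and commutation is a nondegenerate alternating form on $W$. Write $V=V_0\otimes V_1$, where $N$ acts irreducibly on $V_0$, trivially on $V_1$, and $(\dim V_0)^2=|W|$. Each $g\in\bar G$ is a product $g_0\otimes g_1$ of unitary operators. Coset representatives of $Z$ in $N$ form a basis of $\operatorname{End}V_0$, whence $|\tr g_0|^2\leq|C_W(g)|$. Therefore the operator norm satisfies $\|\mathcal E(g)\|\leq|W:C_W(g)|^{-1/2}$.

If a $p'$-element $g$ is nontrivial on $W$, then $[W,g]$ is nondegenerate, and so $\|\mathcal E(g)\|\leq\frac1p$. Thus, if $y$ has order $\ell>1$ on $W$, then $\|\mathcal E(e)\|\leq1-(1-\frac1\ell)(1-\frac1p)\leq\frac23$. By Lemma~\ref{perm}(iv), $\ell>1$ with probability at least $\frac23$. Now \eqref{trace} gives $\delta(V)\geq\frac23\cdot\frac59\dim V$.

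\emph{Case 3: $N$ is abelian.} Write $V=\bigoplus_{\lambda\in\Omega}V_\lambda$, where $\Omega$ is an orbit of characters of $N$ and $|\Omega|>1$. If $y$ moves $\lambda$, then $\mathcal E(e)$ has norm at most $\frac12$ on $V_\lambda$. So \eqref{trace} gives $\delta(V)\geq\frac34\mu(\Omega)\dim V$. This suffices when $\mu(\Omega)\geq\frac37$, since $\frac9{28}>\frac{17}{54}$.

By Lemma~\ref{perm}(i) we may therefore assume that $O_p(G^\Omega)\neq1$. The set $\Omega$ lies in the affine space over $W^*$ formed by the characters with the given restriction to $Z$. The group $G^\Omega=\bar G/C_{\bar G}(N)$ acts faithfully on this space, with irreducible linear part. So $O_p(G^\Omega)$ is the full translation group and $\Omega$ is the whole space. If $|A:C_A(W)|\geq3$, then $\mu(\Omega)\geq\frac23\cdot\frac23>\frac37$. By Lemma~\ref{perm}(iv), there remains the case where $p$ is odd and $G^\Omega$ is dihedral of degree $p$.

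Here $y$ is a reflection with probability $\frac12$; suppose that it is. With probability $1-\frac1p$ the element $x$ is a nontrivial rotation. Then $\langle y,y^x\rangle$ is transitive, and its fixed space has dimension at most $\frac1p\dim V$.

Otherwise $x$ centralizes $N$, and $[y,xn]=[y,n][y,x]$ stabilizes every $V_\lambda$. If $y$ moves $\lambda$, then $n\mapsto\lambda([y,n])$ is a nontrivial character of $N$. So the fixed space of $[y,xn]$ on $V_\lambda$ has average dimension at most $\frac1p\dim V_\lambda$. The fixed space of $\langle y,y^{xn}\rangle$ on $V_\lambda\oplus V_{\lambda^y}$ embeds in that space. There are $\frac{p-1}2$ such pairs and one fixed $\lambda$. Altogether, the expected value of $\dim C_V(\langle y,y^x\rangle)/\dim V$ for a reflection $y$ is at most
$$\Big(1-\frac1p\Big)\frac1p+\frac1{p^2}\Big(1+\frac{p-1}{2p}\Big)=\frac{2p^2+p-1}{2p^3}\leq\frac{10}{27}.$$
Hence $\delta(V)\geq\frac12\cdot\frac{17}{27}\dim V$.
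\end{proof}

\begin{proposition}\label{mod}
If $V=[V,G]$, then $\delta(V)\geq\frac{17}{54}\dim V$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$. It is enough to find a submodule $M\ne0$ whose intersection with $V(y)+V(y^x)$ has expected dimension at least $\frac{17}{54}\dim M$. A nontrivial irreducible submodule will do, by Lemma~\ref{irr}. Suppose there is none.

Put $Z=C_V(G)$ and let $W/Z$ be an irreducible submodule of $V/Z$. It is nontrivial, because $G$ is generated by elements of finite order. Put $W_0=[W,G]$ and $M=W_0\cap Z$. Then $W_0=[W_0,G]$, $M\ne0$ and $W_0/M\cong W/Z$. By Lemma~\ref{perm}(ii), $y$ acts nontrivially on $W_0/M$ with probability at least $\frac12$. We claim that in this event $M\subseteq W_0(y)$.

If not, factor out a hyperplane of $M$ containing $M\cap W_0(y)$. Now $W_0(y)$ embeds in $W_0/M$, so it is a nonzero completely reducible $P$-module. Since $W_0$ is the sum of $M$ and the conjugates of $W_0(y)$, it is completely reducible for $P$, and hence for $G$. Then $M$ is a trivial direct summand, contrary to $W_0=[W_0,G]$.
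\end{proof}

\section{Main results}

In this section $G$ is a profinite group whose coprime commutators are covered by fewer than $2^{\aleph_0}$ cosets of subgroups of finite rank, and $K=\gamma_\infty(G)$. The hypothesis passes to subgroups. It passes to quotients as well, because a pair of elements of coprime orders lifts to such a pair. The same is true of the hypothesis of Theorem~\ref{B}. We shall repeatedly use the identity
\begin{equation}\label{id}
[a,xv]=[a,x][a^x,v].
\end{equation}

An \emph{eccentric section} of $G$ is an elementary abelian normal subgroup of a finite quotient of $G$ which has no trivial $G$-composition factor.

\begin{lemma}\label{ecc}
If $G$ is prosoluble, its eccentric sections have bounded dimension.
\end{lemma}

\begin{proof}
Suppose that $V_i$ are eccentric sections of order $p_i^{d_i}$, with $d_i\to\infty$. For each composition factor $U$ of $V_i$, choose a prime $q(U)\neq p_i$ with $O_{q(U)}(G/C_G(U))\neq1$. Let $\pi$ contain each prime independently with probability $\frac12$. With probability at least $\frac14$, we have $p_i\in\pi$ and the factors with $q(U)\notin\pi$ have total dimension at least $d_i/2$. Fix a set $\pi$ for which this holds for infinitely many $i$, and discard the other $i$.

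A Hall $\pi'$-subgroup $A$ satisfies $\dim[V_i,A]\geq d_i/2$. By Lemma~\ref{avg}(i), a random $a\in A$ satisfies $\dim[V_i,a]\geq d_i/8$ with probability at least $\frac13$. Fix $a$ for which this holds for infinitely many $i$.

Let $H$ be a Hall $\pi$-subgroup. Apply Lemma~\ref{baire}(i) to $\phi(x)=[a,x]$ on $H$, with $m=32n$. We may take $U_s=x_s(H\cap N)$, where $N$ is an open normal subgroup of $G$, say of index $k$. Put $g_s=\phi(x_0)^{-1}\phi(x_s)$.

Take one of the remaining sections $V$, of order $p^d$, and work in the corresponding finite quotient. The image of $H\cap N$ meets $V$ in a subgroup $V_0$ of index at most $k$. So $W_s=\{[a^{x_s},v]\mid v\in V_0\}$ is a subspace of dimension at least $d/8-\log_2k$. By \eqref{id}, every subgroup $D=\langle g_1w_1,\dots,g_mw_m\rangle$ with $w_s\in W_s$ has rank at most $n$.

These subgroups have the same image modulo $V$. Each is generated by lifts of $n$ fixed generators of that image together with $n$ elements of $V$. So there are at most $p^{2nd}$ of them. Each arises from at most $|D\cap V|^m\leq p^{nm}$ tuples $(w_s)$. Hence $m(d/8-\log_2k)\leq2nd+nm$, that is, $d\leq16(n+\log_2k)$. This is a contradiction.
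\end{proof}

\begin{lemma}\label{vsol}
The group $G$ is virtually prosoluble, and $G/O_{p'}(G)$ is virtually pro-$p$ for every prime $p$.
\end{lemma}

\begin{proof}
We first show that the number of simple factors in a nonabelian chief factor is bounded. A chief factor of order greater than the index of an open normal subgroup is covered by that subgroup. So, if there is no bound, we can find open normal subgroups $G=M_0\geq N_1>M_1\geq N_2>\dots$ with $N_i/M_i\cong S_i^{k_i}$, where the $S_i$ are nonabelian simple and $k_i\to\infty$. We construct soluble subgroups $H_i\leq G/M_i$, each mapping onto the previous one.

Choose a prime $q\geq5$ dividing $|S_i|$ and a Sylow $q$-subgroup $Q$ of $N_i/M_i$. By the Glauberman--Thompson theorem \cite[X.8.13]{HB}, the normalizer of a Sylow $q$-subgroup of $S_i$ does not induce a $q$-group on it. So the normalizer of $Q$ in $N_i/M_i$ has a Sylow subgroup $R$, of order prime to $q$, with $\dim[Q/\Phi(Q),R]\geq k_i$. By the Frattini argument, the common normalizer of $Q$ and $R$ in $G/M_i$ maps onto $G/M_{i-1}$. A minimal subgroup $X$ of it mapping onto $H_{i-1}$ is soluble. Put $H_i=XQR$. Then $[Q/\Phi(Q),R]$ is an eccentric section of $H_i$, and $\varprojlim H_i$ contradicts Lemma~\ref{ecc}.

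Next, no section of $G$ is an infinite Cartesian product of nonabelian simple groups. Indeed, by the theorems of Frobenius and Feit--Thompson, each factor contains a $2$-subgroup $Q\ne1$ and an element $a$ of odd order with $Q=[Q,a]$. The product of the groups $Q\langle a\rangle$ would contradict Lemma~\ref{ecc}.

We finish in the manner of Wilson \cite{Wil}. By the first step and the solubility of outer automorphism groups of simple groups, there is $\lambda$ such that $G/C_G(F)$ has at most $\lambda$ nonabelian composition factors for every nonabelian chief factor $F$. Put $G_0=G$. Let $G_j^\circ$ be the prosoluble residual of $G_j$, and let $G_{j+1}$ be the intersection of the maximal open normal subgroups of $G_j^\circ$. This series is preserved by epimorphisms. Hence $G_{\lambda+1}$ centralizes every $F$, and so is prosoluble. Each $G_j^\circ/G_{j+1}$ is finite by the second step. Thus the finite quotients of $G$ have boundedly many nonabelian composition factors, and $G$ is virtually prosoluble.

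For the last assertion we may assume that $G$ is prosoluble. Let $X$ be a finite quotient with $O_{p'}(X)=1$. By Gasch\"utz's theorem, $O_p(X)/\Phi(X)$ is a faithful completely reducible $X/O_p(X)$-module. Removing its trivial summands leaves an eccentric section. So $|X:O_p(X)|$ is bounded, and $O_{p',p}(G)$ is open.
\end{proof}

\begin{lemma}\label{single}
If $P$ is a normal pro-$p$ subgroup of $G$ and $a$ is a $p'$-element, then $[P,a]$ has finite rank.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{baire}(ii) to $x\mapsto[a,x]$ on $P$. By \eqref{id}, there is an open subgroup $N$ of $P$, normal in $G$, such that $[N,a]$ has finite rank. This subgroup is normal in $N$ and has finitely many $P$-conjugates. Their product has finite rank, and we factor it out of $P\langle a\rangle$. Now $a$ centralizes $N$, and hence so does $Q=[P,a]$. Thus $Q'$ is finite by Schur's theorem. In $Q/Q'$ the element $a$ centralizes an open subgroup but has no nontrivial fixed points. So $Q$ is finite.
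\end{proof}

Call a prime $p$ \emph{good} if $G/O_{p'}(G)$ has a normal Sylow $p$-subgroup $\tilde P$. For such $p$, let $P_p$ be the Sylow $p$-subgroup of the image of $K$ in $G/O_{p'}(G)$, and put $V_p=P_p/\Phi(P_p)$. The group $P_p$ is isomorphic to a Sylow $p$-subgroup of $K$. If $A_p$ is a complement to $\tilde P$, then $P_p=[\tilde P,A_p]=[P_p,A_p]$. So $V_p$ has no trivial composition factor. Nonabelian chief factors have order prime to every good prime. Hence $G$ has Hall $\pi$- and $\pi'$-subgroups for every set $\pi$ of good primes.

\begin{lemma}\label{choice}
Let $\sigma$ be an infinite set of good primes with $d(P_p)\leq n$ for $p\in\sigma$. There are an infinite set $\pi\subseteq\sigma$ and a $\pi'$-subgroup $A=\langle a_1,\dots,a_n\rangle$ such that $P_p=[P_p,A]$ for all $p\in\pi$.
\end{lemma}

\begin{proof}
For each composition factor $U$ of $V_p$, choose a minimal normal subgroup $M_U$ of the $p'$-group $G/C_G(U)$. Its order is divisible by at most one prime in $\sigma$. Let $\pi$ contain each prime of $\sigma$ independently with probability $\frac12$. With probability at least $2^{-n-1}$, we have $p\in\pi$ and all the $M_U$ belonging to $V_p$ are $\pi'$-groups. So for some $\pi$, a Hall $\pi'$-subgroup $A_0$ satisfies $C_{V_p}(A_0)=0$ for infinitely many $p\in\pi$.

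Suppose that $a_1,\dots,a_j\in A_0$ have been chosen. For each such $p$, if their common fixed space in $V_p$ is nonzero, then a random element of $A_0$ fails to centralize it with probability at least $\frac12$. So, after passing to an infinite set of primes, we can choose $a_{j+1}$ to decrease all the nonzero fixed spaces. After $n$ steps they vanish. Replace $\pi$ by the set of remaining primes.
\end{proof}

\begin{lemma}\label{bound}
Suppose that $K$ is pronilpotent or of finite rank. Let $\pi$ be a set of good primes and $a$ a $\pi'$-element. There is $n$ such that $\rk[P_p,a]\leq n$ for all but finitely many $p\in\pi$. Under the hypothesis of Theorem~\ref{B} we can take $n=r$.
\end{lemma}

\begin{proof}
Let $H$ be a Hall $\pi$-subgroup of $K$. Apply Lemma~\ref{baire}(i) to $\phi(x)=[a,x]$ on $H$, with $m$ as in Lemma~\ref{trans}. Take $U_s=x_s(H\cap N)$ with $N$ open and normal in $G$. If $p\in\pi$ does not divide $|G:N|$, the image of $H\cap N$ in $G/O_{p'}(G)$ contains $P_p$.

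Work in a finite quotient of $G/O_{p'}(G)$, and let $\Gamma$ be the image of $K$. By \eqref{id}, Lemma~\ref{trans} applies to the sets
$$X_s=\phi(x_0)^{-1}\phi(x_s)\{[a^{x_s},v]\mid v\in P_p\}.$$
Some $X_s$ therefore lies in a subgroup of rank at most $n$. That subgroup contains the image of $[P_p,a^{x_s}]$, which is conjugate to the image of $[P_p,a]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $K$ has finite rank, then $K$ itself provides a covering. We prove the converse in three steps.

Suppose that $K$ is pronilpotent. Then all primes are good, and $P_p$ is the Sylow $p$-subgroup of $K$. The group $G$ is prosoluble, so Lemma~\ref{ecc} gives $n$ with $\dim V_p\leq n$ for all $p$. Each $P_p$ is thus a product of $n$ normal subgroups $[P_p,a]$, with $a$ a $p'$-element. It has finite rank by Lemma~\ref{single}. Suppose that $\rk P_p\to\infty$ along an infinite set $\sigma$ of primes. Lemma~\ref{choice} gives $P_p=[P_p,a_1]\cdots[P_p,a_n]$ for all $p$ in an infinite subset $\pi$, with fixed $\pi'$-elements $a_i$. This contradicts Lemma~\ref{bound}. So $K$ has finite rank.

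Suppose next that $G$ is prosoluble. Its chief factors have bounded dimension by Lemma~\ref{ecc}. By Zassenhaus's theorem on soluble linear groups, some term of the derived series centralizes all of them and so is pronilpotent. The series $G_0=G$, $G_{i+1}=\gamma_\infty(G_i)$ therefore reaches $1$. The first step applies to each $G_i/G_{i+2}$, and so $K=G_1$ has finite rank.

In general, let $R$ be an open normal prosoluble subgroup, given by Lemma~\ref{vsol}. The finitely many subgroups $\gamma_\infty(R\langle g\rangle)$, $g\in G$, are normal in $R$ and have finite rank. Factor out their product. Then $R$ is pronilpotent and $O^p(G)$ centralizes $O_p(R)$ for every $p$. The image of $O^p(G)$ in $G/O_{p'}(R)$ is central-by-finite, hence finite, and it is a $p'$-group if $p\nmid|G:R|$. Since $K\leq O^p(G)$ for all $p$, the group $K$ is now finite.
\end{proof}

From now on we assume the hypothesis of Theorem~\ref{B}. In particular, $K$ has finite rank.

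\begin{proposition}\label{large}
All but finitely many primes $p$ are good and satisfy $\rk P_p\leq2r-\nu(r)$.
\end{proposition}

\begin{proof}
Abelian chief factors of $G$ have dimension at most $k=\max\{1,\rk K\}$. By Lemma~\ref{vsol}, the finite quotients of $G$ are $p$-soluble for all large $p$. By Theorem B of Hall and Higman \cite{HH}, an irreducible $p$-soluble linear group over $\F_p$ of degree less than $p-1$ is a $p'$-group. So for large $p$ the $p$-elements centralize all $p$-chief factors and lie in $O_{p',p}(G)$. Such primes are good.

Suppose that the bound fails on an infinite set $\sigma$ of good primes. Take $\pi$ and $a_1,\dots,a_k$ from Lemma~\ref{choice}. Apply Lemma~\ref{ultra} to the abstract group generated by the $a_i$, acting on the duals $V_p^*$. We get a tuple generating a $\pi'$-subgroup $A$ such that, for infinitely many $p\in\pi$, the tuple is separated on $V_p^*$ and $P_p=[P_p,A]$. Its descendants involve finitely many elements $b$. By Lemma~\ref{bound}, all of them satisfy $\rk[P_p,b]\leq r$ for large $p\in\pi$. This contradicts Lemma~\ref{gries}.
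\end{proof}

\begin{proposition}\label{dim}
For every prime $p$, a Sylow $p$-subgroup of $K$ has dimension less than $\frac{54}{17}r$. If $r=1$, its dimension is at most $1$.
\end{proposition}

\begin{proof}
Factor out $O_{p'}(G)$, so that $G$ is virtually pro-$p$ by Lemma~\ref{vsol}. Then $O^p(G)/K$ is a finite $p'$-group. So we may assume that $G=O^p(G)$ is a $p$-adic analytic group of the dimension in question. Let $L$ be its Lie algebra and $P$ an open normal uniform subgroup, identified with a lattice in $L$. The $P$-submodules of $L$ are its ideals. The group $G/(P\cap[L,G])$ is central-by-finite, hence finite. Therefore $L=[L,G]$.

Let $L(g)$ be the ideal generated by $[L,g]$. We claim that
\begin{equation}\label{key}
\dim(L(y)+L(y^x))\leq r
\end{equation}
for every $p$-element $x$ and $p'$-element $y$. For $u,v\in P$, the element
$$(y^{-1})^{xu}y^v=[v^{-1}xu,y^v]$$
is a coprime commutator. Apply Lemma~\ref{baire}(ii) to this map on $P\times P$. We obtain $P$-conjugates $z$ of $(y^{-1})^x$ and $y_1$ of $y$, an open normal subgroup $N\leq P$ of $G$, and a subgroup $H$ of rank at most $r$, such that $z^uy_1^v\in zy_1H$ for all $u,v\in N$. Taking $u=1$ gives $[N,y_1]\leq H$, and taking $v=1$ gives $[N,z]^{y_1}\leq H$.

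For any $g$, the Lie algebra of $[N,g]$ is an ideal containing $[L,g]$. So the Lie algebra of $H$ contains $L(y)$ and $L(y^x)^{y_1}$. Since $y_1$ acts trivially on $L/L(y)$, it contains $L(y)+L(y^x)$. As $\dim H\leq\rk H$, this proves \eqref{key}.

Now apply Proposition~\ref{mod} to $L\otimes\overline{\mathbb Q}_p$. The random element $y$ equals $1$ with positive probability. So \eqref{key} yields $\frac{17}{54}\dim L<r$.

Let $r=1$. By \eqref{key}, every nonzero $L(y)$ is a line invariant under all $p$-elements, and these lines span $L$. So the images of the $p$-elements in $GL(L)$ commute. They form a normal Sylow subgroup $\bar P$ of the image of $G$, with a finite complement $\bar A$. The image of every $p'$-element is $\bar P$-conjugate into $\bar A$, and hence $L=[L,\bar A]$. The average of $\dim[L,a]$ over $\bar A$ is less than $1$. Lemma~\ref{avg}(i) gives $\dim L<2$.
\end{proof}

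\begin{proof}[Proof of Theorem~\ref{B}]
Parts (i) and (ii) are Propositions~\ref{large} and~\ref{dim}. Let $\sigma$ be the finite set of primes excluded in Proposition~\ref{large}. By Lemma~\ref{vsol}, there is an open normal prosoluble subgroup $N$ of $G$ such that, for each $p\in\sigma$, the image of $K_0=K\cap N$ in $G/O_{p'}(G)$ lies in a uniform pro-$p$ subgroup of the image of $K$. For these $p$, the group $K_0$ is $p$-nilpotent and its Sylow $p$-subgroups have rank less than $\frac{54}{17}r$.

Gasch\"utz \cite{Gas} showed that for a finite soluble group $X$, the number $d(X)$ is the maximum of $\theta_U+\lceil m_U/\dim_{\operatorname{End}_XU}U\rceil$ over the complemented chief factors $U$. Here $\theta_U$ is $0$ if $U$ is central and $1$ otherwise, and $m_U$ counts the complemented factors isomorphic to $U$ in a chief series. The module $U^{m_U}$ is a section of $X$. Hence $d(X)\leq\max_p(r_p+\theta_p)$, where $r_p$ is the rank of a Sylow $p$-subgroup, and $\theta_p$ is $0$ if $X$ is $p$-nilpotent and $1$ otherwise.

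Apply this to the finite sections of $K_0$. A prime in $\sigma$ contributes less than $\frac{54}{17}r$, and any other prime contributes at most $2r-\nu(r)+1\leq2r$. So $\rk K_0<\frac{54}{17}r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Take $r=1$, with $\sigma$ and $K_0$ as above. For $p\notin\sigma$, the group $P_p$ is procyclic and normal in $G/O_{p'}(G)$. Its automorphism group is abelian, so it is centralized by $K\leq G'$. Hence $K$ is $p$-nilpotent. For $p\in\sigma$, the group $K_0$ is $p$-nilpotent, and its Sylow $p$-subgroups are procyclic by Proposition~\ref{dim}. Thus $K_0$ is pronilpotent with procyclic Sylow subgroups, and so it is procyclic.

Being normal in $G$, the subgroup $K_0$ is centralized by $K$. By Schur's theorem $K'$ is finite. The abelian group $K/K'$ is virtually procyclic. So all but finitely many of its Sylow subgroups are procyclic, and each of the others is the product of a finite group and a procyclic group. Therefore $K$ is finite-by-procyclic.
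\end{proof}

\begin{thebibliography}{99}
\bibitem{AGKS} Acciarri, C., Guralnick, R.M., Khukhro, E., Shumyatsky, P.: Rank type conditions on commutators in finite groups. arXiv:2404.14599.
\bibitem{AS25} Acciarri, C., Shumyatsky, P.: Coprime commutators in profinite groups. arXiv:2510.03754.
\bibitem{BG} Breuer, T., Guralnick, R.M.: Finite groups can be generated by a $\pi$-subgroup and a $\pi'$-subgroup. arXiv:2103.17216.
\bibitem{Atlas} Conway, J.H., Curtis, R.T., Norton, S.P., Parker, R.A., Wilson, R.A.: \emph{Atlas of Finite Groups}. Clarendon Press, Oxford, 1985.
\bibitem{DKS} Detomi, E., Klopsch, B., Shumyatsky, P.: Strong conciseness in profinite groups. J. Lond. Math. Soc. 102, 977--993 (2020).
\bibitem{DMS15} Detomi, E., Morigi, M., Shumyatsky, P.: On countable coverings of word values in profinite groups. J. Pure Appl. Algebra 219, 1020--1030 (2015).
\bibitem{DMS18} Detomi, E., Morigi, M., Shumyatsky, P.: On profinite groups with commutators covered by countably many cosets. J. Algebra 508, 431--444 (2018).
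\bibitem{DMS21} Detomi, E., Morigi, M., Shumyatsky, P.: Strong conciseness of coprime and anti-coprime commutators. Ann. Mat. Pura Appl. 200, 945--952 (2021).
\bibitem{DDMS} Dixon, J.D., du Sautoy, M.P.F., Mann, A., Segal, D.: \emph{Analytic Pro-$p$ Groups}, 2nd edn. Cambridge University Press, 1999.
\bibitem{Gas} Gasch\"utz, W.: Die Eulersche Funktion endlicher aufl\"osbarer Gruppen. Illinois J. Math. 3, 469--476 (1959).
\bibitem{GP} Geck, M., Pfeiffer, G.: \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}. Clarendon Press, Oxford, 2000.
\bibitem{GM} Guralnick, R.M., Mar\'oti, A.: Average dimension of fixed point spaces with applications. Adv. Math. 226, 298--308 (2011).
\bibitem{HH} Hall, P., Higman, G.: On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem. Proc. London Math. Soc. (3) 6, 1--42 (1956).
\bibitem{HB} Huppert, B., Blackburn, N.: \emph{Finite Groups III}. Springer, Berlin, 1982.
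\bibitem{King} King, C.S.H.: Generation of finite simple groups by an involution and an element of prime order. J. Algebra 478, 153--173 (2017).
\bibitem{KL} Kleidman, P., Liebeck, M.: \emph{The Subgroup Structure of the Finite Classical Groups}. Cambridge University Press, 1990.
\bibitem{Myc} Mycielski, J.: Independent sets in topological algebras. Fund. Math. 55, 139--147 (1964).
\bibitem{RZ} Ribes, L., Zalesskii, P.: \emph{Profinite Groups}, 2nd edn. Springer, Berlin, 2010.
\bibitem{Wil} Wilson, J.S.: On the structure of compact torsion groups. Monatsh. Math. 96, 57--66 (1983).
\end{thebibliography}

\end{document}
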